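\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dto}{\dashrightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\title[Thurston maps with a small postsingular set: a short proof]{A short proof of the realization criterion for Thurston maps with a small postsingular set}
\author{Claude}
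\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prochorov's characterization theorem for a family of Thurston maps of finite or infinite degree with four postsingular values, including its marked version and both uniqueness statements. The pullback map of such a Thurston map omits an orbit of the group $\Gamma(2)$. If it has no fixed point, a single rescaling shows that its Wolff point is a cusp and that the associated map on moduli space is holomorphic at this cusp. A small circle around the cusp then gives a Levy curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Thurston theory for finite and infinite degree maps}
A \emph{Thurston map} $f\colon S^2\dto S^2$ is a topological model of a rational or transcendental meromorphic function whose singular set $S_f$ has a finite forward orbit $P_f$. The dashed arrow allows for one essential singularity. The map is \emph{realized} if, up to isotopy relative to $P_f$, it is conjugate to a holomorphic map, and it is \emph{obstructed} otherwise. The characterization problem asks for a topological way to tell the two cases apart.

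In finite degree the answer is W.~Thurston's theorem \cite{DH}. Hubbard, Schleicher and Shishikura \cite{HSS} solved the problem for exponential maps. Prochorov \cite{P} solved it for a family of maps with four postsingular values, with no restriction on growth or on poles, and his theorem is the subject of this paper. More recently, van Strien \cite{vS} has given a Levy criterion for all entire Thurston maps, by a much longer argument involving measured foliations and limits of quadratic differentials. Drach and Dudko \cite{DD} treat a class of entire maps by a priori bounds. They also report that an extension of van Strien's theorem to all postsingularly finite meromorphic maps has been announced. We have not seen that extension and make no comparison with it.

\subsection{Pullback maps}
Realizations of $f$ correspond to fixed points of the \emph{pullback map} $\sigma_f$ on Teichm\"uller space. For four marked points, this space is the upper half-plane $\HH$, and its projection to moduli space is the modular function $\lambda$. For the maps considered in \cite{P}, there is a rational or meromorphic function $G$ with
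\[
G\circ\lambda\circ\sigma_f=\lambda .
\]
This relation is due to Prochorov \cite[Proposition 4.1]{P}; for its finite degree predecessors see \cite{BN,Koch,KL,Smith}. It is our starting point as well, and we include its proof.

Two further ideas come from earlier work. Cannon, Floyd, Parry and Pilgrim \cite[Section~6]{CFPP} describe horodisks by moduli of curve families in order to control their images under $\sigma_f$. The use of Denjoy--Wolff theory in this subject is not new either. Smith \cite{SmithThesis} used one-variable holomorphic dynamics to reprove Thurston's theorem for four postcritical values in finite degree, and the argument of \cite{vS} begins with an estimate of Wolff--Denjoy type.

\subsection{Main result}
We consider Thurston maps $f$ such that
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $|S_f|\leq 3$;
\item\label{B} $|P_f|=4$;
\item\label{C} some three-point set $B$ with $S_f\subset B\subset P_f$ satisfies $|\overline{f^{-1}(B)}\cap P_f|=3$.
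\end{enumerate}
An essential simple closed curve $\gamma\subset S^2-P_f$ is a \emph{Levy fixed curve} if $f$ maps some simple closed curve $\widetilde\gamma$, homotopic to $\gamma$ in $S^2-P_f$, homeomorphically onto $\gamma$. It is \emph{weakly degenerate} if, in addition, $f$ is injective on one side of $\widetilde\gamma$.

\begin{maintheorem}[{Prochorov \cite[Main Theorem A]{P}}]
A Thurston map $f$ of finite or infinite degree satisfying \ref{A}--\ref{C} is obstructed if and only if it has a weakly degenerate Levy fixed curve. In that case all its Levy fixed curves are homotopic in $S^2-P_f$. Otherwise, any two holomorphic maps realizing $f$ are M\"obius conjugate.
\end{maintheorem}

We prove the stronger version for marked maps, \cite[Theorem 4.4]{P}, as Theorem~\ref{thm:main}.

The proof in \cite{P} follows an orbit of $\sigma_f$ in moduli space. It uses one contraction estimate on compact sets and another near an essential singularity, the latter based on a normal families argument for the distribution of preimages. The Snail Lemma and a second normal families argument show that a divergent orbit tends to a repelling fixed point of $G$. Existence and uniqueness of the Levy curve then require the collar lemma, the Lipschitz property of logarithmic length functions, and Mumford's compactness theorem.

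None of these steps is needed here, and we never iterate $\sigma_f$. If $\sigma_f$ has no fixed point, Wolff's lemma provides a coordinate on $\HH$ in which $\Im\sigma_f(z)\geq\Im z$. The maps $\sigma_f(tz)/t$ converge to an automorphism of $\HH$ as $t\to\infty$, so the imaginary axis moves infinitely far from the omitted values of $\sigma_f$. The key observation is that these values include the non-empty $\Gamma(2)$-invariant set $\lambda^{-1}(G^{-1}(\{0,1,\infty\}))$. This has two consequences: the axis ends at a cusp, and that cusp is not an essential singularity of $G$. Wolff's inequality then says that $G$ has local degree one at the cusp, which produces the Levy curve. Conversely, each Levy fixed curve gives Wolff's inequality at its own cusp, and so there can be only one.

Only the characterization theorem is reproved. We do not revisit the results of \cite{P} on the limits of orbits and on Hurwitz classes.

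\subsection{Organization of the paper}
Section~\ref{sec:background} collects definitions and standard facts. Section~\ref{sec:tools} contains the two arguments with horodisks. In Section~\ref{sec:theory} we construct $G$ and prove the theorem. No result of \cite{P} is assumed.

\section{Background}\label{sec:background}

\subsection{Notation and basic concepts}
We write $\Sigma=\hC-\{0,1,\infty\}$ and $\D_r=\{|z|<r\}$, and $d$ is the hyperbolic distance on $\HH$. The group $\Gamma(2)$ is the level two principal congruence subgroup of $\mathrm{PSL}_2(\Z)$; it has finite index and contains $z\mapsto z+2$. A \emph{marking} is an orientation-preserving homeomorphism $S^2\to\hC$. A map $g\colon\hC\dto\hC$ is called \emph{holomorphic} if it is rational, or is meromorphic outside a single essential singularity. Curves are unoriented. The annulus $\{r<|z|<r'\}$ has modulus $\frac1{2\pi}\log(r'/r)$.

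\subsection{Thurston maps}
Let $f=\varphi^{-1}\circ g\circ\psi$, where $\varphi,\psi$ are markings and $g\colon\hC\dto\hC$ is holomorphic of degree at least two, possibly infinite. The \emph{singular set} $S_f$ consists of the points that have no evenly covered neighborhood. The \emph{postsingular set} $P_f$ is the union of their forward orbits, where an orbit stops if it reaches the essential singularity. We call $f$ a \emph{Thurston map} if $P_f$ is finite. By uniformization, these are exactly the Thurston maps of \cite{P}, whose parabolic type condition asks for such a factorization.

If $Q\supset S_f$ is finite and $|Q|\geq3$, then by Picard's theorem $\overline{f^{-1}(Q)}$ is the union of $f^{-1}(Q)$ and the essential singularity, if there is one. The complement of this set is mapped by $f$ onto $S^2-Q$ as a covering.

A \emph{marked Thurston map} is a pair $(f,A)$, where $A\supset P_f$ is finite and $f(p)\in A$ for every $p\in A$ at which $f$ is defined. \emph{We always assume that $|A|=4$.} Then
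\begin{equation}\label{eq:invariant}
A\subset\overline{f^{-1}(A)}.
\end{equation}
A \emph{realization} of $(f,A)$ is a pair $(g,\varphi(A))$ such that $g$ is holomorphic and $\varphi\circ f=g\circ\psi$ for markings $\varphi,\psi$ that are isotopic rel.\ $A$. A simple closed curve in $S^2-A$ is \emph{essential} if it has two points of $A$ on each side. Levy fixed curves of $(f,A)$ are defined as in the introduction, with $A$ in place of $P_f$.

We need the usual lifting property of isotopies.

\begin{lemma}\label{lem:lift}
Let $\varphi_0\circ f=g\circ\psi_0$, where $\varphi_0,\psi_0$ are markings and $g$ is holomorphic. Let $Q\supset S_f$ be finite with $|Q|\geq3$. For each isotopy $(\varphi_t)$ rel.\ $Q$ starting at $\varphi_0$, there is an isotopy $(\psi_t)$ rel.\ $\overline{f^{-1}(Q)}$ starting at $\psi_0$ with $\varphi_t\circ f=g\circ\psi_t$.
\end{lemma}

\begin{proof}
Over $\hC-\varphi_0(Q)$, the maps $\varphi_t\circ f$ and $g$ are coverings. Homotopy lifting extends $\psi_0$ to a continuous family of isomorphisms $\psi_t$ between them. If $z$ is close to $p\in f^{-1}(Q)$, the path $t\mapsto\varphi_t(f(z))$ stays in a small disk about $g(\psi_0(p))$, so its lift stays in the small component of the preimage that contains $\psi_0(p)$. Setting $\psi_t(p)=\psi_0(p)$ therefore gives an isotopy from the domain of $f$ to the domain of $g$. If these domains are planes, it extends to their one-point compactifications.
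\end{proof}

\subsection{Teichm\"uller and moduli spaces}\label{subsec:teich}
The \emph{Teichm\"uller space} $\TT_A$ is the set of markings modulo isotopy rel.\ $A$ and post-composition with M\"obius maps. Write $A=B\cup\{a\}$ and $B=\{b_0,b_1,b_\infty\}$. A marking $\varphi$ is \emph{normalized} if $\varphi(b_k)=k$ for $k=0,1,\infty$. For such a marking put $\lambda([\varphi])=\varphi(a)$. Thus $\lambda$ is the cross-ratio of the marked points, and $\Sigma$ is the moduli space. We use the following classical description; see \cite[Section 10.9]{Hubbard}, \cite[Section 2.2.5]{FM}, \cite[Chapter 7]{Ahlfors} and \cite[Section 6]{CFPP}.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} The map $\lambda\colon\TT_A\to\Sigma$ is a holomorphic universal covering. Every isotopy of markings gives a path in $\TT_A$, and every path comes from an isotopy rel.\ $B$.

\item\label{T2} Identify $(S^2,A)$, preserving orientation, with the quotient of $(\R^2,\frac12\Z^2)$ by the maps $v\mapsto\pm v+n$, $n\in\Z^2$. For $\tau\in\HH$, the Weierstrass function of $\Z+\tau\Z$ gives a marking $(v_1,v_2)\mapsto\wp(v_1+v_2\tau)$. This identifies $\HH$ biholomorphically with $\TT_A$, and we call $\tau$ a \emph{modular coordinate}. Its image under any element of $\mathrm{PSL}_2(\Z)$ is again a modular coordinate. In each of these coordinates $\lambda$ is $\Gamma(2)$-invariant. For one of the six labelings of $B$ it is the classical modular function, given by a power series in $e^{i\pi\tau}$:
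\begin{equation}\label{eq:lambda}
\lambda(\tau)=16e^{i\pi\tau}-128e^{2i\pi\tau}+\cdots .
\end{equation}

\item\label{T3} Homotopy classes of essential curves correspond bijectively to the \emph{cusps} $p/q\in\Q\cup\{\infty\}$, written in lowest terms. The class of $p/q$ contains the images of the lines with direction $(-p,q)$ that miss $\frac12\Z^2$.
\end{enumerate}

For an essential curve $\gamma$ and $\tau=[\varphi]$, let $m_\gamma(\tau)$ be the largest modulus of an annulus in $\hC-\varphi(A)$ with core curve homotopic to $\varphi(\gamma)$. If $\gamma$ has cusp $p/q$, then
\begin{equation}\label{eq:modulus}
m_\gamma(\tau)=\frac{\Im\tau}{2|q\tau-p|^2}.
\end{equation}
Indeed, the flat sphere in \ref{T2} has area $\frac12\Im\tau$, and curves homotopic to $\gamma$ have length at least $|q\tau-p|$. The length--area inequality gives the upper bound, and the cylinder swept out by the lines in \ref{T3} attains it.

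So the sets $\{m_\gamma\geq t\}$, $t>0$, are the closed horodisks at the cusp of $\gamma$. The open horodisks
\[
H_\gamma=\{\tau: m_\gamma(\tau)>1\}
\]
are the images of $\{\Im\tau>2\}$ under $\mathrm{PSL}_2(\Z)$. The standard fundamental domain shows that \emph{they are disjoint for non-homotopic curves, and the complement of their union is compact modulo $\Gamma(2)$.}

\subsection{Pullback maps}
For each marking $\varphi$ there is a marking $\psi$ such that $\varphi\circ f\circ\psi^{-1}$ is holomorphic \cite[Proposition 2.21]{MPR}. For our maps this is also shown directly in Proposition~\ref{prop:G}. Two choices of $\psi$ differ by a homeomorphism that is conformal away from the critical points and the essential singularity, hence by a M\"obius map. By Lemma~\ref{lem:lift} and \eqref{eq:invariant}, the rule $\sigma_f([\varphi])=[\psi]$ defines a map $\sigma_f\colon\TT_A\to\TT_A$.

By definition, a realization gives a fixed point $[\varphi]$ of $\sigma_f$, and every fixed point arises in this way.

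\begin{lemma}\label{lem:rigid}
Two realizations that give the same fixed point are conjugate by a M\"obius map that matches their marked sets.
\end{lemma}

\begin{proof}
Write them as $\varphi_j\circ f=g_j\circ\psi_j$, $j=1,2$. After conjugating $g_2$, we may assume that all four markings are isotopic rel.\ $A$. Lemma~\ref{lem:lift} gives $\varphi_2\circ f=g_1\circ\psi$ with $\psi=\psi_1=\psi_2$ on $A$. Now $\psi\circ\psi_2^{-1}$ is a M\"obius map with four fixed points, so $\psi=\psi_2$ and $g_1=g_2$.
\end{proof}

\section{Hyperbolic tools}\label{sec:tools}

\subsection{Levy curves}
One inequality shows both that a Levy fixed curve is an obstruction and that it is unique.

\begin{proposition}\label{prop:levy}
Suppose that $\sigma_f$ is holomorphic and is not the identity. If $(f,A)$ has a Levy fixed curve $\gamma$, then $\sigma_f$ has no fixed point, and every Levy fixed curve is homotopic to $\gamma$ in $S^2-A$.
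\end{proposition}

\begin{proof}
Let $g=\varphi\circ f\circ\psi^{-1}$ be holomorphic, and let $R\subset\hC-\varphi(A)$ be an annulus with core curve $\beta$ homotopic to $\varphi(\gamma)$. Lift a homotopy from $\varphi(\gamma)$ to $\beta$ by $g$, starting at $\psi(\widetilde\gamma)$. The lifted homotopy ends at a closed lift of $\beta$ of degree one. Hence the component of $g^{-1}(R)$ containing this lift is mapped conformally onto $R$. Both this component and the lifted homotopy avoid $\psi(A)$, by \eqref{eq:invariant}. As $\widetilde\gamma$ is homotopic to $\gamma$, we obtain
\[
m_\gamma\circ\sigma_f\geq m_\gamma .
\]
That is, $\sigma_f$ maps each closed horodisk at the cusp of $\gamma$ into itself.

Place this cusp at $\infty$. The holomorphic function $\sigma_f(\tau)-\tau$ has non-negative imaginary part and is not identically zero. By the open mapping theorem it has no zero, so $\sigma_f$ has no fixed point. If a second Levy fixed curve had a different cusp, we could choose closed horodisks at the two cusps that meet in exactly one point. That point would be fixed.
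\end{proof}

\subsection{Self-maps of the half-plane}
Let $h\colon\HH\to\HH$ be holomorphic. We use two classical boundary forms of the Schwarz lemma; see \cite[Chapter 2]{Abate}.
\begin{itemize}[leftmargin=*]
\item \emph{Wolff's lemma.} If $h$ has no fixed point, there is a point $\xi\in\R\cup\{\infty\}$, the \emph{Wolff point} of $h$, such that $h$ maps each horodisk at $\xi$ into itself. For $\xi=\infty$ this means that $\Im h(z)\geq\Im z$.
\item \emph{The Julia--Wolff--Carath\'eodory theorem.} As $z\to\infty$ in any sector $\varepsilon\leq\arg z\leq\pi-\varepsilon$ with $\varepsilon>0$, the quotient $h(z)/z$ tends to $s=\inf_{z\in\HH}\Im h(z)/\Im z$.
\end{itemize}
The next lemma is a form of the familiar fact that a map with an angular derivative covers truncated sectors.

\begin{lemma}\label{lem:far}
Suppose that $\Im h(z)\geq\Im z$ on $\HH$ and that $h$ omits a non-empty set $E\subset\HH$. Then $d(it,E)\to\infty$ as $t\to+\infty$.
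\end{lemma}

\begin{proof}
Otherwise there are $t_n\to\infty$ and $w_n\in E$ such that $d(it_n,w_n)=d(i,w_n/t_n)$ is bounded. After passing to a subsequence, $w_n/t_n\to w\in\HH$. The functions $(h(t_nz)-w_n)/t_n$ have no zeros in $\HH$ and converge locally uniformly to $sz-w$, where $s\geq1$. This limit is non-constant and vanishes at $w/s\in\HH$, contrary to Hurwitz's theorem.
\end{proof}

\begin{theorem}\label{thm:cusp}
Suppose that $h$ has no fixed point and omits a non-empty $\Gamma(2)$-invariant set $E\subset\HH$. Then
\begin{enumerate}
\item\label{it:cusp} the Wolff point $\xi$ of $h$ is a cusp;
\item\label{it:bounded} if $\xi=\infty$, the imaginary part is bounded on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:far} after moving $\xi$ to $\infty$ by an automorphism of $\HH$. This gives a geodesic ray ending at $\xi$ along which the distance to $E$ tends to infinity. The distance to $E$ is bounded outside $\bigcup_\gamma H_\gamma$, by compactness modulo $\Gamma(2)$. So a tail of the ray lies in this disjoint union of open horodisks, and hence in one of them. A geodesic ray contained in a horodisk ends at its base point.

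(2) Otherwise, invariance under $z\mapsto z+2$ gives points $w_n\in E$ with $|\Re w_n|\leq1$ and $t_n=\Im w_n\to\infty$. Then $d(it_n,w_n)\leq1/t_n$, contrary to Lemma~\ref{lem:far}.
\end{proof}

\section{Thurston theory}\label{sec:theory}

From now on $(f,A)$ is a marked Thurston map such that
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $|A|=4$;
\item\label{II} for some three-point set $B$ with $S_f\subset B\subset A$, the set $C=\overline{f^{-1}(B)}\cap A$ has three points.
\end{enumerate}
For $A=P_f$ these are conditions \ref{A}--\ref{C}. Write $A=B\cup\{a\}=C\cup\{c\}$. Since $c\notin\overline{f^{-1}(B)}$, the map $f$ is defined at $c$, and $f(c)=a$.

Choose a labeling $B=\{b_0,b_1,b_\infty\}$. Let $\kappa$ be the permutation of $A$ that sends $a$ to $c$ and is either the identity or a product of two disjoint transpositions. Label $C$ by $c_k=\kappa(b_k)$. Such permutations preserve cross-ratios, so
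\begin{equation}\label{eq:cross}
\lambda([\psi])=\psi(c)\quad\text{whenever }\psi(c_k)=k\text{ for }k=0,1,\infty .
\end{equation}
Take markings $\varphi_0,\psi_0$ for which
\[
G=\varphi_0\circ f\circ\psi_0^{-1}\colon\hC\dto\hC
\]
is holomorphic, adjusted by M\"obius maps so that $\varphi_0(b_k)=\psi_0(c_k)=k$. Then $S_G\subset\{0,1,\infty\}$.

\begin{proposition}\label{prop:G}
The following statements hold.
\begin{enumerate}
\item\label{it:same} For each normalized marking $\varphi$ there is a marking $\psi$ with $\psi(c_k)=k$ and $\varphi\circ f=G\circ\psi$.
\item The map $\sigma_f$ is holomorphic and satisfies $G\circ\lambda\circ\sigma_f=\lambda$.
\item The set $E=\lambda^{-1}(G^{-1}(\{0,1,\infty\}))$ is non-empty, $\Gamma(2)$-invariant, and omitted by $\sigma_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Two markings that agree at three points are isotopic relative to these points \cite[Proposition 2.3]{FM}. Apply Lemma~\ref{lem:lift} to an isotopy rel.\ $B$ from $\varphi_0$ to $\varphi$. The lifted isotopy is constant on $C\subset\overline{f^{-1}(B)}$.

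(2) The identity follows from \eqref{eq:cross}, because $G(\psi(c))=\varphi(f(c))=\varphi(a)$. By \ref{T1} and Lemma~\ref{lem:lift}, $\sigma_f$ takes paths to paths. Every convergent sequence in $\HH$ can be interpolated by a path, so $\sigma_f$ is continuous. As $G$ has no critical value in $\Sigma$, the identity expresses $\sigma_f$ locally as $\lambda$ followed by a holomorphic inverse branch of $G\circ\lambda$.

(3) The set $E$ is invariant because $\lambda$ is, and it is omitted by (2). It is non-empty because $G^{-1}(\{0,1,\infty\})$ has more than three points and therefore meets $\Sigma$. Indeed, this preimage has $\deg G+2$ points if $G$ is rational, by the Riemann--Hurwitz formula, and is infinite otherwise, by Picard's theorem.
\end{proof}

\subsection{Characterization problem}
The Main Theorem is the case $A=P_f$ of the following result.

\begin{theorem}\label{thm:main}
Let $(f,A)$ be a marked Thurston map of finite or infinite degree satisfying \ref{I} and \ref{II}. It is obstructed if and only if it has a weakly degenerate Levy fixed curve. Moreover,
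\begin{enumerate}
\item if it is realized by $(g_1,P_1)$ and by $(g_2,P_2)$, then some M\"obius map $M$ satisfies $M\circ g_1=g_2\circ M$ and $M(P_1)=P_2$;
\item if it is obstructed, then all its Levy fixed curves are homotopic in $S^2-A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:G}, the map $\sigma_f$ is holomorphic and is not the identity. By the Schwarz lemma it has at most one fixed point, so Lemma~\ref{lem:rigid} gives (1). Proposition~\ref{prop:levy} gives (2), and shows that $(f,A)$ is obstructed if it has a Levy fixed curve.

It remains to find a weakly degenerate Levy fixed curve when $\sigma_f$ has no fixed point. By Theorem~\ref{thm:cusp}\eqref{it:cusp}, the Wolff point of $\sigma_f$ is a cusp. Choose a modular coordinate in which it is $\infty$, so that
\begin{equation}\label{eq:wolff}
\Im\sigma_f(\tau)\geq\Im\tau\qquad(\tau\in\HH).
\end{equation}
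Label $B$ so that \eqref{eq:lambda} holds, and take $G$ and $E$ for this labeling.

\smallskip
\emph{The map $G$ fixes $0$ with local degree one.} By Theorem~\ref{thm:cusp}\eqref{it:bounded}, the set $E$ misses some half-plane $\{\Im\tau>T\}$. By \eqref{eq:lambda}, the image of this half-plane under $\lambda$ is a punctured neighborhood of $0$. The map $G$ omits $0$, $1$ and $\infty$ there, so by Picard's theorem $0$ is not its essential singularity. Now put
\[
x=\lambda(it),\qquad y=\lambda(\sigma_f(it)),
\]
so that $G(y)=x$. By \eqref{eq:lambda} and \eqref{eq:wolff}, we have $x\to0$ as $t\to\infty$, and $0<|y|\leq2|x|$ for large $t$. Hence $G(0)=0$ and $|G'(0)|=\lim|x/y|\geq1/2$.

\smallskip
\emph{A small circle about $0$ gives the Levy curve.} Choose $r\in(0,1)$ such that $G$ maps $\D_r$ injectively into $\D_1$. Fix $t>2$ so large that
\[
R=\{z:|y|<|z|<r\}
\]
is an annulus of modulus greater than $1$. Let $\varphi$ be a normalized marking representing $it$, and let $\psi$ be given by Proposition~\ref{prop:G}\eqref{it:same}. Then $\psi(A)=\{0,y,1,\infty\}$ and $\varphi(A)=\{0,x,1,\infty\}$. The annulus $R$ separates $\{0,y\}$ from $\{1,\infty\}$, and its conformal image $G(R)$ separates $\{0,x\}$ from $\{1,\infty\}$. Let $\alpha\subset R$ be a circle centered at $0$. The curves
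\[
\widetilde\gamma=\psi^{-1}(\alpha),\qquad \gamma=\varphi^{-1}(G(\alpha))=f(\widetilde\gamma)
\]
are therefore essential, with $\sigma_f(it)\in H_{\widetilde\gamma}$ and $it\in H_\gamma$. By \eqref{eq:wolff}, both points lie in $\{\Im\tau>2\}$. The horodisks of distinct classes are disjoint, so $H_{\widetilde\gamma}=\{\Im\tau>2\}=H_\gamma$, and $\widetilde\gamma$ is homotopic to $\gamma$ in $S^2-A$. Finally, $f$ is injective on the disk $\psi^{-1}(\D_r)$, which contains $\widetilde\gamma$ and one of its sides. Thus $\gamma$ is a weakly degenerate Levy fixed curve.
\end{proof}

\begin{thebibliography}{CFPP12}

\bibitem[Aba23]{Abate}
M.~Abate, \emph{Holomorphic Dynamics on Hyperbolic Riemann Surfaces}, De Gruyter, 2023.

\bibitem[Ahl79]{Ahlfors}
L.~V.~Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem[BN06]{BN}
L.~Bartholdi and V.~Nekrashevych, \emph{Thurston equivalence of topological polynomials}, Acta Math. \textbf{197} (2006), 1--51.

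\bibitem[CFPP12]{CFPP}
J.~W.~Cannon, W.~J.~Floyd, W.~R.~Parry and K.~M.~Pilgrim, \emph{Nearly Euclidean Thurston maps}, Conform. Geom. Dyn. \textbf{16} (2012), 209--255.

\bibitem[DD26]{DD}
K.~Drach and D.~Dudko, \emph{Near-degenerate regime in transcendental dynamics}, arXiv:2612.32622.

\bibitem[DH93]{DH}
A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[HSS09]{HSS}
J.~H.~Hubbard, D.~Schleicher and M.~Shishikura, \emph{Exponential Thurston maps and limits of quadratic differentials}, J. Amer. Math. Soc. \textbf{22} (2009), 77--117.

\bibitem[Hub16]{Hubbard}
J.~H.~Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol.~2, Matrix Editions, 2016.

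\bibitem[KL19]{KL}
G.~Kelsey and R.~Lodge, \emph{Quadratic Thurston maps with few postcritical points}, Geom. Dedicata \textbf{201} (2019), 33--55.

\bibitem[Koc13]{Koch}
S.~Koch, \emph{Teichm\"uller theory and critically finite endomorphisms}, Adv. Math. \textbf{248} (2013), 573--617.

\bibitem[MPR23]{MPR}
M.~Mukundan, N.~Prochorov and B.~Reinke, \emph{Dynamical approximations of postsingularly finite entire maps}, preprint, 2023.

\bibitem[Pro24]{P}
N.~Prochorov, \emph{Finite and infinite degree Thurston maps with a small postsingular set}, arXiv:2410.01146.

\bibitem[Smi24a]{Smith}
Z.~Smith, \emph{Curve attractors for marked rational maps}, arXiv:2401.16636.

\bibitem[Smi24b]{SmithThesis}
Z.~Smith, Ph.D. thesis, University of California, Los Angeles, 2024.

\bibitem[vS26]{vS}
S.~van Strien, \emph{The Thurston algorithm for general entire maps on the complex plane: Existence and uniqueness}, arXiv:2611.27925.

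\end{thebibliography}

\end{document}
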